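\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\N{{\mathbb N}}
\def\phi{{\varphi}}
\DeclareMathOperator{\GCD}{GCD}
\DeclareMathOperator{\LCM}{LCM}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Generalized Latt\`es maps and Galois coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Pakovich on generalized Latt\`es maps: the equivalence of their three definitions, and the existence of a maximal invariant orbifold, unchanged by iteration. The tools are elementary Galois theory, the Riemann existence theorem, and the Riemann--Hurwitz formula.
\end{abstract}

\section{Introduction}

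A rational function $A$ of degree at least two is a Latt\`es map if it fits into a commutative diagram of holomorphic maps
\begin{equation}\label{dia}
\begin{CD}
R @>B>> R\\
@VV\pi V @VV\pi V\\
\C\P^1 @>A>> \C\P^1
\end{CD}
\end{equation}
in which $R$ is a torus. Here and below, holomorphic maps are non-constant. It is classical that $\pi$ can then be chosen to be a Galois covering, and that Latt\`es maps can be recognized from their local degrees (see \cite{mil}). In \cite{lat}, Pakovich extended these results by allowing $R$ to be a sphere. The purpose of this paper is to prove his theorems in a simpler way.

A \emph{ramification function} on a compact Riemann surface is a function $\nu$ with values in $\N=\{1,2,\dots\}$ that has only finitely many \emph{singular points}, that is, points where $\nu>1$. It is \emph{trivial} if $\nu\equiv1$. As in \cite{lat}, an \emph{orbifold} is a ramification function on $\C\P^1$ that is trivial, or has two singular points with equal values, or has at least three singular points. The pullback of $\nu$ by a holomorphic map $f$ is given by
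\begin{equation}\label{pull}
f^*\nu(x)=\frac{\nu(f(x))}{\GCD\big(\deg_xf,\,\nu(f(x))\big)}.
\end{equation}
We call $\nu$ \emph{$A$-invariant} if $A^*\nu=\nu$. In the language of \cite{semi}, \cite{lat}, this says exactly that $A$ is a \emph{minimal holomorphic map} from the orbifold $\nu$ to itself.

\begin{theorem}[\cite{lat}, Theorem 1.1]\label{t1}
For a rational function $A$ of degree at least two, the following are equivalent.
\begin{enumerate}
\item There is a commutative diagram \eqref{dia}, with $R$ compact of genus zero or one, such that no iterate $B^{\circ s}$, $s\ge1$, has the form $w\circ\pi$ with $w:\C\P^1\to R$ holomorphic.
\item There is a commutative diagram \eqref{dia}, with $R$ compact of genus zero or one, in which $\pi$ is the quotient map by a finite non-trivial group $\Gamma\subseteq\Aut(R)$, and
\begin{equation}\label{equi}
B\circ\sigma=\phi(\sigma)\circ B,\qquad \sigma\in\Gamma,
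\end{equation}
for some automorphism $\phi$ of $\Gamma$.
\item There is a non-trivial $A$-invariant orbifold.
\end{enumerate}
\end{theorem}

Functions satisfying these conditions are the \emph{generalized Latt\`es maps}. The second theorem concerns the set of all their invariant orbifolds. We write $\nu_1\preceq\nu_2$ if $\nu_1(z)\mid\nu_2(z)$ for every $z$, and denote by $T_d$ the Chebyshev polynomial of degree $d$.

\begin{theorem}[\cite{lat}, Theorem 1.2]\label{t2}
Suppose that a rational function $A$ of degree $d\geq2$ is conjugate to none of $z^{\pm d}$, $\pm T_d$. Then the set of $A$-invariant orbifolds has a greatest element $\nu_0^A$ with respect to $\preceq$. Moreover, $\nu_0^{A^{\circ l}}$ exists and equals $\nu_0^A$ for every $l\ge1$.
\end{theorem}

The proof of Theorem \ref{t1} in \cite{lat} follows the cycle $3\Rightarrow2\Rightarrow1\Rightarrow3$. It relies on the results of \cite{semi} about good solutions of $f\circ p=g\circ q$, on the uniformization of orbifolds, and on the structure of the Euclidean orbifold groups, and it treats spheres and tori separately. The proof of Theorem \ref{t2} needs, in addition, a study of decompositions of generalized Latt\`es maps and a description of the maps equivariant under cyclic and dihedral groups. Parts of this theory have since been reproved. The paper \cite{dyn} contains two proofs that the Galois closure of $\pi$ has genus at most one when $R=\C\P^1$ and $\C(B,\pi)=\C(z)$. The paper \cite{top} obtains the orbifold of a semiconjugacy topologically, from a version of Abhyankar's lemma. Work of Hyde on Galois closures of genus one, which we have not seen, is reported in \cite{fan}.

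We go around the cycle in the opposite direction, and need none of the results just listed. We extend the substitution $f\mapsto f\circ A$ to the algebraic closure of $\C(z)$ and look for finite Galois extensions that it maps into themselves. The implication $1\Rightarrow2$ then comes from comparing two minimal polynomials, $2\Rightarrow3$ from the chain rule, and $3\Rightarrow1$ from the finiteness of the set of coverings with given degree and branch points. The genus bound is automatic, and spheres and tori are never distinguished.

Several ingredients have earlier sources. The closest antecedent of our proof of $1\Rightarrow2$ is the second proof in \cite{dyn}, inspired by \cite{ms}, where an iterate of $B$ is made to act on a component of a fiber power of $\pi$. Our argument can be seen as a field version of it, which needs no iterate and also yields $\phi$. The descending chain of fields that we use encodes the elementary transformations of \cite{semi}, \cite{lat}. Its last term is a strongly \'etale extension in the sense of difference algebra, where the induced endomorphism of the Galois group is also familiar (see \cite{tw}). Lifting an endomorphism to a canonically chosen finite covering, as in our proof of $3\Rightarrow1$, is a common device in algebraic dynamics (see e.g. \cite{mz}). Finally, the plan of proving Theorem \ref{t2} by bounding the values of $\nu$ and taking least common multiples is that of \cite{lat}. What we shorten is the proof of the bound and the treatment of iterates.

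The second section fixes the classical facts that we use and proves two elementary lemmas. Theorem \ref{t1} is proved in the third section, and Theorem \ref{t2} in the fourth.

\section{Orbifolds and Galois coverings}

Put $K=\C(z)$. We use the following standard facts (see \cite{for}, Chapter 1, and \cite{mir}, Chapters II and III).

Finite extensions of $K$ are the fields of meromorphic functions of compact Riemann surfaces $R$ equipped with a holomorphic map $\pi:R\to\C\P^1$. The $\C$-linear embeddings between such fields are the pullbacks by holomorphic maps, and Galois extensions correspond to quotient maps by finite groups.

By the Riemann existence theorem, if a finite group is generated by elements $g_1,\dots,g_r$ with product $1$, then it is the group of a Galois covering of $\C\P^1$ that is unramified outside $r$ prescribed points and has local degree $\ord g_j$ over the $j$th point. Since the fundamental group of a punctured sphere is finitely generated, only finitely many coverings of bounded degree, up to isomorphism, are unramified outside a given finite set.

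Let $\pi:R\to\C\P^1$ be a Galois covering with group $\Gamma$. The stabilizer $\Gamma_x$ of a point $x\in R$ is cyclic of order $\deg_x\pi$, and the derivative at $x$ embeds it in $\C^*$. The formula $\nu_\pi(\pi(x))=\deg_x\pi$ defines a ramification function $\nu_\pi$. If $\nu_\pi$ has at most two singular points, then $\pi$ restricts to a connected unramified covering of a twice punctured sphere, so that $\pi=z^{|\Gamma|}$ in suitable coordinates. Hence \emph{$\nu_\pi$ is always an orbifold, and it is non-trivial whenever $\Gamma$ is}. The Riemann--Hurwitz formula for $\pi$ reads
\begin{equation}\label{rh}
2-2g(R)=|\Gamma|\,\chi(\nu_\pi),\qquad\text{where}\quad \chi(\nu)=2-\sum_z\Big(1-\frac1{\nu(z)}\Big).
\end{equation}
The same formula applied to $B$ shows that \emph{in any diagram \eqref{dia} with $R$ compact and $\deg A\ge2$ we have $g(R)\le1$}. Indeed, $\deg B=\deg A$ and $2g(R)-2\ge(2g(R)-2)\deg B$.

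The two identities below appear in \cite{semi} and \cite{lat} respectively.

\begin{lemma}\label{l1}
We have $(g\circ f)^*\nu=f^*(g^*\nu)$ and $f^*\LCM(\nu_1,\nu_2)=\LCM(f^*\nu_1,f^*\nu_2)$.
\end{lemma}

\begin{proof}
Write $a_+=\max\{a,0\}$. For a prime $p$, formula \eqref{pull} gives
$$\ord_p f^*\nu(x)=\big(\ord_p\nu(f(x))-\ord_p\deg_xf\big)_+.$$
Now $((a-b)_+-c)_+=(a-b-c)_+$ for $c\ge0$, and the map $a\mapsto(a-b)_+$ commutes with taking maxima.
\end{proof}

The next lemma is a form of the theorem of Bundgaard, Nielsen, and Fox \cite{bn}, \cite{fox}. We include the well-known proof by matrices (cf. \cite{milne}, Theorem 1.64).

\begin{lemma}\label{l2}
For every singular point $z_1$ of an orbifold $\nu$ there is a Galois covering $\rho$ such that $\nu_\rho\preceq\nu$ and $\nu_\rho(z_1)=\nu(z_1)$.
\end{lemma}

\begin{proof}
If $\nu$ has two singular points, move them to $0,\infty$ and take $\rho=z^{\nu(z_1)}$. Otherwise choose two more singular points $z_2,z_3$ and a finite field $F$ containing elements $\lambda_j$ of multiplicative order $2\nu(z_j)$, $j=1,2,3$. Set
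$$a=\begin{pmatrix}\lambda_1&1\\0&\lambda_1^{-1}\end{pmatrix},\qquad
b=\begin{pmatrix}\lambda_2&0\\t&\lambda_2^{-1}\end{pmatrix},$$
with $t\in F$ chosen so that the trace $\lambda_1\lambda_2+(\lambda_1\lambda_2)^{-1}+t$ of $ab$ equals $\lambda_3+\lambda_3^{-1}$. The $j$th of the matrices $a,b,(ab)^{-1}$ has the distinct eigenvalues $\lambda_j^{\pm1}$, so its image in $PSL_2(F)$ has order $\nu(z_j)$. Apply the Riemann existence theorem to these three images and the points $z_1,z_2,z_3$.
\end{proof}

\section{Semiconjugacies and Galois extensions}

In this section we prove Theorem \ref{t1}. Let $A$ be a rational function of degree at least two, and let $\overline K$ be an algebraic closure of $K$. The endomorphism $f\mapsto f\circ A$ of $K$ extends to an endomorphism $\beta$ of $\overline K$. If a finite extension $N\subset\overline K$ of $K$ satisfies $\beta(N)\subseteq N$, then the inclusion $K\subseteq N$ and the embedding $\beta:N\to N$ give maps $\pi$ and $B$ forming a diagram \eqref{dia}. As noted above, $g(R)\le1$. Conversely, every diagram \eqref{dia} with compact $R$ arises in this way for a suitable choice of $\beta$.

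\begin{proposition}\label{p}
For every $A$-invariant orbifold $\nu$ there is a diagram \eqref{dia} in which $g(R)\leq 1$ and $\pi$ is a Galois covering with $\nu_\pi=\nu$. In particular, $\chi(\nu)\ge0$.
\end{proposition}

\begin{proof}
Call an algebraic function $y\in\overline K$ \emph{admissible} if, for every $z_0\in\C\P^1$, each branch of $y$ near $z_0$ returns to itself after $\nu(z_0)$ turns around $z_0$. Equivalently, all local degrees over $z_0$ of the covering defined by $K(y)$ divide $\nu(z_0)$. A branch of a rational expression in several algebraic functions is the same expression in branches of these functions. Hence the admissible elements form a field. This field contains $K$ and is closed under conjugation over $K$.

Fix $n$, and let $N$ be the field generated over $K$ by all admissible elements of degree at most $n$. The corresponding coverings are unramified outside the singular set of $\nu$, so there are finitely many of them. Thus $N$ is a finite Galois extension of $K$. Its elements are admissible, so its covering $\pi$ satisfies $\nu_\pi\preceq\nu$. We take $n$ so large that $N$ contains the fields given by Lemma \ref{l2} for all singular points of $\nu$. Then $\nu_\pi=\nu$.

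It remains to check that $\beta(N)\subseteq N$. Let $y$ be admissible, with minimal polynomial $P(z,T)$ of degree at most $n$ in $T$. Then $\beta(y)$ is a root of $P(A(z),T)$. So it has degree at most $n$, and each of its branches has the form $\eta\circ A$, where $\eta$ is a branch of $y$. When $z$ makes $\nu(z_0)$ turns around $z_0$, the point $A(z)$ makes $\nu(z_0)\deg_{z_0}A$ turns around $A(z_0)$. Since $A^*\nu=\nu$, this number is a multiple of $\nu(A(z_0))$. Hence $\beta(y)$ is admissible and lies in $N$.

The inequality $\chi(\nu)\ge0$ now follows from \eqref{rh}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{t1}.}

\medskip
\noindent$1\Rightarrow2$. Let $L\supseteq K$ be the field of meromorphic functions on $R$, and choose $\beta$ to extend the pullback by $B$. The composita $L_s=K\,\beta^s(L)$ satisfy $L_1\subseteq L_0$ and $L_{s+1}=K\,\beta(L_s)$. They therefore decrease, and since $[L:K]$ is finite, they stabilize at a field $M$ with
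$$M=K\,\beta(M).$$
Moreover, $M\ne K$, because an inclusion $\beta^s(L)\subseteq K$ would mean that $B^{\circ s}=w\circ\pi$ for some $w$.

Write $M=K(y)$, and let $y_1,\dots,y_n$ be the conjugates of $y$ over $K$. Then also $M=K(\beta(y))$. The polynomial $\prod_i(T-\beta(y_i))$ has coefficients in $\beta(K)\subseteq K$, has degree $n=[M:K]$, and vanishes at $\beta(y)$. So it is the minimal polynomial of $\beta(y)$. Consequently, the Galois closure $N$ of $M/K$ is generated over $K$ both by the $y_i$ and by the $\beta(y_i)$, whence
\begin{equation}\label{gal}
N=K\,\beta(N).
\end{equation}
Replace $R,\pi,B$ by the surface and the maps defined by $N$. Then $g(R)\le1$, and $\pi$ is a Galois covering with a non-trivial group $\Gamma$.

For $\sigma\in\Gamma$ we have $\pi\circ B\circ\sigma=A\circ\pi\circ\sigma=\pi\circ B$. So for each $x\in R$ there is $\tau\in\Gamma$ with $B(\sigma(x))=\tau(B(x))$. Some $\tau$ serves for infinitely many $x$, and hence for all $x$. It is unique because $B$ is onto. Setting $\phi(\sigma)=\tau$, we obtain a homomorphism $\phi:\Gamma\to\Gamma$ satisfying \eqref{equi}. If $\phi(\sigma)=1$, then $B\circ\sigma=B$. Thus $\sigma$ acts trivially on $\beta(N)$ as well as on $K$, and $\sigma=1$ by \eqref{gal}. Therefore $\phi$ is an automorphism of the finite group $\Gamma$.

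\medskip
\noindent$2\Rightarrow3$. We show that the non-trivial orbifold $\nu=\nu_\pi$ is $A$-invariant. Let $z=\pi(x)$, and put $m=\nu(z)$, $k=\deg_xB$. A generator $\sigma$ of $\Gamma_x$ has as its derivative at $x$ a primitive $m$th root of unity $\zeta$. By \eqref{equi}, the map $\phi(\sigma)$ fixes $B(x)$, and comparison of leading Taylor terms shows that its derivative there is $\zeta^k$. Since $\phi$ is injective, $\phi(\sigma)$ has order $m$. Hence so does $\zeta^k$, that is, $\GCD(k,m)=1$. Taking local degrees at $x$ in $A\circ\pi=\pi\circ B$, we get
$$\frac{\deg_zA}{\nu(A(z))}=\frac km.$$
In lowest terms, the denominator on the left is $A^*\nu(z)$, and the denominator on the right is $m=\nu(z)$.

\medskip
\noindent$3\Rightarrow1$. Let $\nu$ be a non-trivial $A$-invariant orbifold, and take the diagram given by Proposition \ref{p}. Since $\nu=\nu_\pi$, the function $\pi^*\nu$ is trivial. If $B^{\circ s}=w\circ\pi$, then $A^{\circ s}\circ\pi=\pi\circ w\circ\pi$, so that $A^{\circ s}=\pi\circ w$. Lemma \ref{l1} now gives
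$$\nu=(A^{\circ s})^*\nu=w^*(\pi^*\nu)\equiv1,$$
a contradiction. \qed

\section{The maximal orbifold}

In this section $A$ is a rational function of degree $d\ge2$. We first bound the values of its invariant orbifolds.

\begin{lemma}\label{l3}
If an $A$-invariant orbifold $\nu$ takes a value $n>3d$, then $A$ is conjugate to $z^{\pm d}$ or $\pm T_d$.
\end{lemma}

\begin{proof}
Fix a point where $\nu=n$. Since $\chi(\nu)\ge0$ and $n>6$, the other singular points contribute at most $1+\frac1n<\frac12+\frac23$ to the sum in \eqref{rh}. So there is either one other singular point, whose value is $n$ by the definition of an orbifold, or there are two, both with value $2$. In either case, $\nu(A(z))=n$ implies $\nu(z)\ge n/d>2$ by \eqref{pull}, and hence $\nu(z)=n$.

In the first case, conjugate $A$ so that the singular points are $0$ and $\infty$. Then $A$ has no zeros or poles in $\C^*$. So $A=cz^{\pm d}$, which is conjugate to $z^{\pm d}$.

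In the second case, arrange that $\nu(\infty)=n$ and $\nu(\pm1)=2$. Then $A$ is a polynomial. For $z\in\C$, invariance says that $\nu(z)=2$ if and only if $A(z)=\pm1$ and $\deg_zA$ is odd. Thus $A^2-1=(z^2-1)Q^2$ for some polynomial $Q$. This Pell equation is solved in the usual way. Substitute $z=\frac12(t+t^{-1})$ and put
$$u(t)=A(z)+\tfrac12(t-t^{-1})\,Q(z).$$
The Laurent polynomial $u$ satisfies $u(t)u(t^{-1})=1$, so $u=\pm t^k$ for an integer $k$. Hence $A(z)=\frac12\big(u(t)+u(t^{-1})\big)=\pm T_{|k|}(z)$, and $|k|=d$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{t2}.}
An $A$-invariant orbifold $\nu$ has at most four singular points, because $\chi(\nu)\ge0$, and its values are at most $3d$ by Lemma \ref{l3}. The trivial orbifold is invariant, so we can choose an invariant orbifold $\nu_0$ for which $\prod_z\nu_0(z)$ is as large as possible.

Let $\nu$ be any $A$-invariant orbifold. The function $\LCM(\nu,\nu_0)$ is invariant by Lemma \ref{l1}. It is also an orbifold: if it has at most two singular points, then each of $\nu,\nu_0$ is trivial or takes equal values at these two points. By the choice of $\nu_0$, we have $\LCM(\nu,\nu_0)=\nu_0$. So $\nu\preceq\nu_0$, and $\nu_0^A=\nu_0$ is the required greatest element.

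By Lemma \ref{l1}, the orbifold $\nu_0$ is also $A^{\circ l}$-invariant. It remains to show that $\mu\preceq\nu_0$ for every non-trivial $A^{\circ l}$-invariant orbifold $\mu$. Set
$$\mu'=\LCM\big(\mu,\ A^*\mu,\ \dots,\ (A^{\circ(l-1)})^*\mu\big).$$
Pullback by $A$ permutes these $l$ functions cyclically, so $A^*\mu'=\mu'$ by Lemma \ref{l1}. Moreover, $\mu'$ is an orbifold. Indeed, if it has at most two singular points, then $\mu$ has exactly two, with a common value $n$. All values of $\mu'$ then divide $n$ by \eqref{pull}, and so $\mu'=\mu$. We conclude that $\mu\preceq\mu'\preceq\nu_0$. \qed

\end{document}
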